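# A short proof of the Banakh–Morayne–Rałowski–Żeberski theorems on σ-ideals on the Hilbert cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two principal theorems of Banakh, Morayne, Rałowski and Żeberski on topologically invariant σ-ideals on the Hilbert cube. The original proof of the second theorem rests on the theory of tame $G_\delta$-sets. We replace that theory by the observation that monotone step functions are pointwise limits of homeomorphisms. We also give a short proof that minimal dense $G_\delta$-sets exist, so that only textbook results remain as inputs.

## 1. Introduction

Let $I=[0,1]$, $Q=I^\omega$ and $s=(0,1)^\omega$. Give $Q$ the metric $d(x,y)=\max_i2^{-i}|x_i-y_i|$, and let $\mathcal M$ be its ideal of meager sets. An ideal on $Q$ is *invariant* if it is preserved by all homeomorphisms of $Q$.

A Cantor set $A\subseteq Q$ is *minimal* if, for every Cantor set $B\subseteq Q$, some homeomorphism of $Q$ maps $A$ into $B$. *Minimal dense $G_\delta$-sets* are defined in the same way. These two families generate invariant σ-ideals $\sigma\mathcal C_0$ and $\sigma\mathcal G_0$.

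The cardinals add, cov, non and cof have their usual meaning. For ideals $\mathcal I\subseteq\mathcal J$:

- $\mathrm{add}(\mathcal I,\mathcal J)$ is the least size of a subfamily of $\mathcal I$ whose union is not in $\mathcal J$;
- $\mathrm{cof}(\mathcal I,\mathcal J)$ is the least size of a family $\mathcal A\subseteq\mathcal J$ such that every member of $\mathcal I$ is contained in a member of $\mathcal A$.

A subset of $\omega^\omega$ is *bounded* if one function eventually dominates all its members. The bounded sets form a σ-ideal. The least size of an unbounded set is $\mathfrak b$, and the least number of bounded sets covering $\omega^\omega$ is $\mathfrak d$.

The principal results of Banakh, Morayne, Rałowski and Żeberski [2, Theorems 1.5 and 1.6] are the following.

**Theorem A.** *We have*
$$\mathrm{cov}(\sigma\mathcal C_0)=\mathrm{cov}(\mathcal M),\qquad \mathrm{non}(\sigma\mathcal C_0)=\mathrm{non}(\mathcal M),$$
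$$\mathrm{add}(\sigma\mathcal C_0,\mathcal M)=\mathrm{add}(\mathcal M),\qquad \mathrm{cof}(\sigma\mathcal C_0,\mathcal M)=\mathrm{cof}(\mathcal M).$$

In particular, it takes exactly $\mathrm{cov}(\mathcal M)$ Cantor sets to cover $Q$, just as for $I$.

**Theorem B.** *We have*
$$\omega_1\le\mathrm{add}(\sigma\mathcal G_0)\le\mathrm{cov}(\sigma\mathcal G_0)\le\mathrm{add}(\mathcal M)\le\mathrm{cof}(\mathcal M)\le\mathrm{non}(\sigma\mathcal G_0)\le\mathrm{cof}(\sigma\mathcal G_0)\le\mathfrak c .$$

### The known proofs

The only proofs I know are those in [2]. There, Theorem A is transferred from known results on $\mathbb Z^\omega$ through a semi-open continuous bijection $\mathbb Z^\omega\to Q$.

Most of the work goes into Theorem B. The cube is covered by $\omega_1$ powers of tame $G_\delta$-subsets of $I$, and each of these subsets is represented by a nested system of intervals. Families of tame balls are built from the intervals and shown to be tame by a case analysis. Finally one applies the theorem of Banakh and Repovš [4] that dense tame $G_\delta$-sets are minimal. That theorem depends in turn on their uniqueness theorem for dense tame open sets [3].

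### What is new

Let $H$ be the group of *coordinatewise* homeomorphisms $x\mapsto(u_i(x_i))_{i\in\omega}$ of $Q$, where each $u_i$ is an increasing homeomorphism of $I$. The construction just described is replaced by the following new statement, which has an elementary proof.

**Theorem C.** *For every dense $G_\delta$-set $G\subseteq Q$ there is a family $(h_a)_{a\in\omega^\omega}$ in $H$ such that, for each $x\in s$, the set $\{a:h_a(x)\notin G\}$ is bounded.*

The existence proof for minimal dense $G_\delta$-sets in §5.1 is also new. Together, the two arguments make Theorem B independent of [3] and [4].

For Theorem A we keep the set-theoretic outline of [2]. A direct coding replaces the semi-open bijection, and a measure estimate replaces approximation by $Z$-embeddings.

### What is used

Besides basic topology of Polish spaces, we use three textbook facts.

**(F1)** $\mathrm{add}(\mathcal M)=\min\{\mathfrak b,\mathrm{cov}(\mathcal M)\}$ and $\mathrm{cof}(\mathcal M)=\max\{\mathfrak d,\mathrm{non}(\mathcal M)\}$. The characteristics of the meager ideal are the same in all perfect Polish spaces. See [5, 6].

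**(F2)** (Anderson; see [8, 11.1].) Every homeomorphism between two $Z$-sets of $Q$ extends to a homeomorphism of $Q$. Here a closed set $A$ is a *$Z$-set* if the identity is a uniform limit of continuous maps $Q\to Q\setminus A$.

**(F3)** (Hurewicz; see [9, §1.8].) $Q$ is not a countable union of zero-dimensional subspaces.

We also use two results that [2] quotes. Both are proved in §5, which needs one more textbook fact: $Q$ is homeomorphic to its cone [8, 12.2]. Write $a=^\infty f$ if $a(n)=f(n)$ for infinitely many $n$.

**(F4)** (Banakh–Repovš [4].) $Q$ contains a minimal dense $G_\delta$-set.

**(F5)** (Miller, Bartoszyński; see [5, §2.4].)

- (a) There is $F\subseteq\omega^\omega$ with $|F|\le\mathrm{cov}(\mathcal M)$ such that no $a\in\omega^\omega$ satisfies $a=^\infty f$ for all $f\in F$.
- (b) If $Y\subseteq\omega^\omega$ and $|Y|<\mathrm{non}(\mathcal M)$, there is $f\in\omega^\omega$ such that no $a\in Y$ satisfies $a=^\infty f$.

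## 2. Two preliminary lemmas

**Lemma 1.** *For any $\varphi:\omega^{<\omega}\to\omega$, the set of $a\in\omega^\omega$ with $a(k)\le\varphi(a{\restriction}k)$ for all but finitely many $k$ is bounded.*

*Proof.* Fix $t\in\omega^{<\omega}$. The extensions $a$ of $t$ that satisfy the inequality for all $k\ge|t|$ are the branches of a finitely branching tree, so they form a bounded set. There are countably many $t$. ∎

A *thin box* is a product $\prod_iN_i$ of closed nowhere dense subsets of $I$.

**Lemma 2.**

- (a) *Every thin box belongs to $\sigma\mathcal C_0$.*
- (b) *$Q$ is covered by countably many images of $s$ under homeomorphisms of $Q$.*

*Proof.* A closed set that omits a value in every coordinate is a $Z$-set: change a far coordinate to the omitted value. The faces $\{x:x_i=0\}$ and $\{x:x_i=1\}$ are $Z$-sets too: contract $Q$ slightly towards its centre.

(a) Let $K=\prod_iN_i$ be a thin box. We may assume $0,1\in N_i$ for all $i$, so that $K$ is a Cantor $Z$-set. Given a Cantor set $B$, take a non-atomic Borel probability measure $\mu$ on $B$. Among any $2^{i+2}$ disjoint nonempty open intervals there is one, $V_i$, with $\mu\{x\in B:x_i\in V_i\}\le2^{-i-2}$. The $Z$-set $B\cap\prod_i(I\setminus V_i)$ has measure at least $1/2$, so it is uncountable and contains a Cantor set. By (F2), a homeomorphism of $Q$ maps $K$ onto that Cantor set. Thus $K$ is minimal.

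(b) The set $Q\setminus s$ is the union of the countably many faces. By (F2), each face is the image of $[\frac13,\frac23]^\omega\subseteq s$ under a homeomorphism of $Q$. ∎

## 3. Proof of Theorem A

The first lemma codes integers by disjoint open sets, a device also used by Miller and Steprāns [10].

**Lemma 3.** *There is a function $e:Q\to\omega^\omega$ such that, for every $f\in\omega^\omega$, the set $E_f=Q\setminus\{x:e(x)=^\infty f\}$ belongs to $\sigma\mathcal C_0$.*

*Proof.* List as $(i_n,J_n)_{n\in\omega}$ all pairs consisting of an index $i\in\omega$ and a nonempty rational open interval $J\subseteq I$, with each pair occurring infinitely often. In $J_n$ choose disjoint nonempty open intervals $J_{n,0},J_{n,1},\dots$. Put $e(x)(n)=j$ if $x_{i_n}\in J_{n,j}$, and $e(x)(n)=0$ if there is no such $j$. Then
$$E_f\subseteq\bigcup_m\{x: x_{i_n}\notin J_{n,f(n)}\text{ for all }n\ge m\}.$$
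Each set in this union is a thin box, so Lemma 2(a) applies. ∎

The second lemma is standard (cf. [5, 2.2.3]).

**Lemma 4.** *There are sets $K_a\in\sigma\mathcal C_0$, $a\in\omega^\omega$, such that $\{a:K_a\subseteq M\}$ is bounded for every $M\in\mathcal M$.*

*Proof.* The dense subspace $P=(I\setminus\mathbb Q)^\omega$ of $Q$ is homeomorphic to $\omega^\omega$, and we identify the two. Put
$$K_a=\{y\in\omega^\omega:y(j)\le\max_{n\le j}a(n)\text{ for all }j\}.$$
This is a compact subset of $P$. The product of its projections to $I$ is therefore a thin box, and $K_a\in\sigma\mathcal C_0$.

Cover $M\cap P$ by closed nowhere dense sets $N_k\subseteq P$. For $t\in\omega^{<\omega}$ and $k,n\in\omega$, choose an eventually zero sequence $y_{t,k,n}\notin N_k$ that begins with $t$ followed by $n$ zeros. Let $f_{t,k}(n)$ be its largest value.

Suppose $K_a\subseteq M$. By Baire's theorem, $\emptyset\ne K_a\cap[t]\subseteq N_k$ for some $t$ and $k$, where $[t]$ is the set of extensions of $t$. If $a(n)\ge f_{t,k}(n)$ for some $n$, then $y_{t,k,n}\in K_a\cap[t]$, which is impossible. So $a$ lies below one of the countably many functions $f_{t,k}$. ∎

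*Proof of Theorem A.* Since $\sigma\mathcal C_0\subseteq\mathcal M$, one half of each equality is trivial.

For $F$ as in (F5a), the sets $E_f$ with $f\in F$ cover $Q$. If $X\subseteq Q$ and $|X|<\mathrm{non}(\mathcal M)$, then (F5b) applied to $e(X)$ gives $X\subseteq E_f$ for some $f$. This proves the first two equalities.

Clearly $\mathrm{add}(\sigma\mathcal C_0,\mathcal M)\le\mathrm{cov}(\sigma\mathcal C_0)$. Also $\mathrm{cof}(\sigma\mathcal C_0,\mathcal M)\ge\mathrm{non}(\sigma\mathcal C_0)$, because choosing a point outside each member of a witnessing family gives a set not in $\sigma\mathcal C_0$.

By Lemma 4, $\bigcup_{a\in A}K_a$ is nonmeager for every unbounded $A$, so $\mathrm{add}(\sigma\mathcal C_0,\mathcal M)\le\mathfrak b$. By the same lemma, given fewer than $\mathfrak d$ meager sets, some $K_a$ is contained in none of them. So $\mathrm{cof}(\sigma\mathcal C_0,\mathcal M)\ge\mathfrak d$. Now (F1) gives the last two equalities. ∎

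## 4. Proofs of Theorems C and B

Give $H$ the topology of uniform convergence. It is a closed subgroup of the homeomorphism group of $Q$, so it has the compatible complete metric
$$\rho(g,h)=\sup_xd(g(x),h(x))+\sup_xd(g^{-1}(x),h^{-1}(x)).$$

**Lemma 5.** *Let $W\subseteq H$ be nonempty and open, and let $U\subseteq Q$ be dense and open. Then $W$ contains a sequence $(g_n)$ such that, for every $x\in s$, the sequence $g_n(x)$ converges to a point of $U$.*

*Proof.* Replacing $W$ and $U$ by $g^{-1}W$ and $g^{-1}(U)$ for some $g\in W$, we may assume $\mathrm{id}\in W$. Choose $m\ge1$ such that $W$ contains every element of $H$ that changes each of the first $m$ coordinates by at most $1/m$. Put $m_i=m$ for $i<m$ and $m_i=1$ for $i\ge m$.

There are finitely many integer sequences $(j_i)$ with $0\le j_i<m_i$. For each of them, the set of $p\in Q$ with $\big((j_i+p_i)/m_i\big)_i\in U$ is dense and open. Fix $p$ in all these sets, and define step functions $\tau_i:I\to I$ by
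$$\tau_i(0)=0,\qquad\tau_i(1)=1,\qquad\tau_i(r)=\frac{\lfloor m_ir\rfloor+p_i}{m_i}\quad(0<r<1).$$
Each $\tau_i$ is nondecreasing and within $1/m_i$ of the identity. Moreover, $(\tau_i(x_i))_i\in U$ for all $x\in s$.

For $n\ge1$, let $\lambda_{i,n}$ be the piecewise linear interpolation of $\tau_i$ with nodes at the multiples of $1/(nm_i)$. Then
$$u_{i,n}=\left(1-\tfrac1n\right)\lambda_{i,n}+\tfrac1n\,\mathrm{id}$$
is an increasing homeomorphism of $I$ within $1/m_i$ of the identity. Hence $g_n=\prod_iu_{i,n}$ belongs to $W$.

Finally, $u_{i,n}\to\tau_i$ pointwise as $n\to\infty$. Indeed, the multiples of $1/m_i$ are nodes for every $n$, and $\tau_i$ is locally constant at all other points. ∎

The next step is a tree argument of the kind familiar from the Banach–Mazur and Menger games.

*Proof of Theorem C.* Write $G=\bigcap_kU_k$, where the sets $U_k$ are dense, open and decreasing. We define nonempty open sets $W_t\subseteq H$ for $t\in\omega^{<\omega}$, starting with $W_\emptyset=H$. Given $W_t$, apply Lemma 5 to $W_t$ and $U_{|t|}$ to get a sequence $(g_{t,n})_{n\in\omega}$. Let $W_{t^\frown n}$ be an open neighbourhood of $g_{t,n}$ with closure in $W_t$ and with $\rho$-diameter at most $2^{-|t|-n}$. For $a\in\omega^\omega$, let $h_a$ be the unique point of $\bigcap_kW_{a\restriction k}$.

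Fix $x\in s$. For each $t$, the points $g_{t,n}(x)$ converge to a point of the open set $U_{|t|}$, and the diameters of the sets $W_{t^\frown n}$ tend to $0$. So there is $\varphi(t)\in\omega$ such that
$$h(x)\in U_{|t|}\qquad\text{whenever }n>\varphi(t)\text{ and }h\in W_{t^\frown n}.$$
If $h_a(x)\notin G$, then $h_a(x)\notin U_k$ for all large $k$. Hence $a(k)\le\varphi(a{\restriction}k)$ for all large $k$. By Lemma 1, the set of such $a$ is bounded. ∎

**Corollary 6.** *Let $\mathcal J$ be an invariant σ-ideal on $Q$ that contains a dense $G_\delta$-set $G$ but does not contain $Q$. Then $\mathrm{cov}(\mathcal J)\le\mathrm{add}(\mathcal M)$ and $\mathrm{non}(\mathcal J)\ge\mathrm{cof}(\mathcal M)$.*

*Proof.* Take $(h_a)$ from Theorem C. Each set $h_a^{-1}(G)$ belongs to $\mathcal J$. As $a$ ranges over any unbounded family, these sets cover $s$. If $X\subseteq s$ and $|X|<\mathfrak d$, then some $a$ avoids the bounded sets associated with all $x\in X$, so $X\subseteq h_a^{-1}(G)$. By Lemma 2(b), it follows that $\mathrm{cov}(\mathcal J)\le\mathfrak b$ and $\mathrm{non}(\mathcal J)\ge\mathfrak d$.

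Since $G$ contains a Cantor set, $\sigma\mathcal C_0\subseteq\mathcal J$. Theorem A therefore gives $\mathrm{cov}(\mathcal J)\le\mathrm{cov}(\mathcal M)$ and $\mathrm{non}(\mathcal J)\ge\mathrm{non}(\mathcal M)$. Apply (F1). ∎

*Proof of Theorem B.* By (F4), $\sigma\mathcal G_0$ contains a dense $G_\delta$-set. Every minimal dense $G_\delta$-set embeds in the zero-dimensional space $(I\setminus\mathbb Q)^\omega$, so $Q\notin\sigma\mathcal G_0$ by (F3). Thus Corollary 6 applies. The remaining inequalities hold for every proper σ-ideal that contains the singletons and has a Borel base. ∎

The consequence for general ideals [2, Corollary 1.7] now follows.

**Corollary 7.** *Let $\mathcal I$ be an invariant σ-ideal with analytic base that contains an uncountable set but does not contain $Q$.*

1. *If $\mathcal I\subseteq\mathcal M$, then $\mathrm{cov}(\mathcal I)=\mathrm{cov}(\mathcal M)$, $\mathrm{non}(\mathcal I)=\mathrm{non}(\mathcal M)$, $\mathrm{add}(\mathcal I)\le\mathrm{add}(\mathcal M)$ and $\mathrm{cof}(\mathcal I)\ge\mathrm{cof}(\mathcal M)$.*
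2. *If $\mathcal I\not\subseteq\mathcal M$, then*
$$\mathrm{add}(\mathcal I)\le\mathrm{cov}(\mathcal I)\le\mathrm{cov}(\sigma\mathcal G_0)\le\mathrm{add}(\mathcal M)\le\mathrm{cof}(\mathcal M)\le\mathrm{non}(\sigma\mathcal G_0)\le\mathrm{non}(\mathcal I)\le\mathrm{cof}(\mathcal I).$$

*Proof.* An uncountable analytic set contains a Cantor set, so $\sigma\mathcal C_0\subseteq\mathcal I$. Hence (1) follows from Theorem A.

In case (2), some analytic member of $\mathcal I$ is comeager in a nonempty open set $V$. Since $H$ acts transitively on $s$, countably many sets $h(V)$ with $h\in H$ cover $s$. So $\mathcal I$ contains a comeager set, and hence $\sigma\mathcal G_0\subseteq\mathcal I$. Apply Theorem B. ∎

## 5. Proofs of (F4) and (F5)

A reader willing to quote these two results, as [2] does, can stop here.

### 5.1. Minimal dense $G_\delta$-sets exist

We adapt the argument for Brown's theorem on inverse limits [7]; see also [1]. A *near-homeomorphism* of $Q$ is a uniform limit of homeomorphisms of $Q$. Every near-homeomorphism is surjective.

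Identify $Q$ with its cone $(Q\times I)/(Q\times\{0\})$. The map $[x,r]\mapsto[x,\max(0,2r-1)]$ is a near-homeomorphism that is constant near the vertex. By (F2), $Q$ is homogeneous. So for every $q\in Q$ there is a near-homeomorphism $\pi$ such that $\pi^{-1}(q)$ has nonempty interior.

Fix a countable base of nonempty open sets $V\subseteq Q$. List all pairs $(k,V)$ with $k\in\omega$ as $(k_n,V_n)_{n\in\omega}$, each infinitely often and with $k_n\le n$. Recursively choose $q_n\in s$ and a near-homeomorphism $\pi_n$ such that
$$\pi_{k_n}\circ\dots\circ\pi_{n-1}(q_n)\in V_n,\qquad\operatorname{int}\pi_n^{-1}(q_n)\ne\emptyset.$$
An empty composition is read as the identity. Form the compact space
$$X=\{(x^n)\in Q^\omega:x^n=\pi_n(x^{n+1})\text{ for all }n\},$$
with metric $\max_n2^{-n}d(x^n,y^n)$. The projection $p_n:X\to Q$ onto the $n$th term is surjective, and its fibres have diameter less than $2^{-n}$.

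The fibre $B_n=p_n^{-1}(q_n)=p_{n+1}^{-1}(\pi_n^{-1}(q_n))$ has nonempty interior. Each basic open set $p_k^{-1}(V)$ contains $B_n$ for infinitely many $n$. Hence
$$T=\bigcap_m\bigcup_{n\ge m}\operatorname{int}B_n$$
is a dense $G_\delta$-set in $X$. It suffices to find, for every dense $G_\delta$-set $G\subseteq Q$, a homeomorphism $\psi:X\to Q$ with $\psi(T)\subseteq G$. The image of $T$ under any one of these homeomorphisms is then minimal.

Write $G=\bigcap_nU_n$, where the sets $U_n$ are dense, open and decreasing. In the complete metric space $C(X,Q)$ consider the sets
$$S_n=\{h\circ p_n:h\text{ is a homeomorphism of }Q\},$$
$$O_n=\{\psi:\psi(B_n)\subseteq U_n\text{ and all fibres of }\psi\text{ have diameter}<2^{-n}\}.$$
They have three properties.

- $O_n$ is open, by compactness.
- $S_n\subseteq\overline{S_{n+1}}$, because $p_n=\pi_n\circ p_{n+1}$ and $\pi_n$ is a near-homeomorphism.
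- $S_n\cap O_n$ is dense in $S_n$. Indeed, given $h$, there are $g\in H$ arbitrarily close to the identity that move $q_n\in s$ into the dense open set $h^{-1}(U_n)$. For these $g$ we have $h\circ g\circ p_n\in O_n$.

We can therefore choose closed balls $D_0\supseteq D_1\supseteq\cdots$, with positive radii tending to $0$, such that $D_n\subseteq O_n$ and the centre of $D_n$ lies in $S_n$. Let $\psi$ be their common point. It is injective because it lies in every $O_n$. It is surjective because it is a uniform limit of surjections on a compact space. So $\psi$ is a homeomorphism. Since $\psi(B_n)\subseteq U_n$ for all $n$, we have $\psi(T)\subseteq G$. ∎

### 5.2. The Miller–Bartoszyński theorem

This is the classical two-step argument (see [5, §2.4] and [6, §5]). We define $z:\omega^\omega\times\omega^\omega\to2^\omega$ such that every meager $M\subseteq2^\omega$ satisfies
$$\exists f\ \ \forall a=^\infty f\ \ \exists g\ \ \forall b=^\infty g:\quad z(a,b)\notin M.\tag{$*$}$$

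Read the values of $b$ and $g$ as codes for finite partial functions from $\omega$ to $2^{<\omega}$. Cut $\omega$ into consecutive blocks, the $k$th of length $a(k)+1$. At step $n=0,1,\dots$, take the least $k\in\operatorname{dom}b(n)$ whose block is still unfilled, if there is one. Fill that block with the word $b(n)(k)$, truncated or padded with zeros. Fill the blocks that are never chosen with zeros. The result is $z(a,b)$.

Cover $M$ by an increasing sequence of closed nowhere dense sets $N_m$. Choose words $w_m$ with $[u^\frown w_m]\cap N_m=\emptyset$ for all $u\in2^m$. The first position $m_k$ of the $k$th block depends only on $a{\restriction}k$. Call $k$ *good* if $a(k)>|w_{m_k}|$. By Lemma 1, the set of $a$ with only finitely many good $k$ is bounded. Let $f$ be a bound for this set plus $1$.

If $a=^\infty f$, there are infinitely many good $k$. Let $g(n)$ be the function $k\mapsto w_{m_k}$ on the first $n+1$ of them. At most $n$ blocks are filled before step $n$. So whenever $b(n)=g(n)$, step $n$ writes $w_{m_k}$ into a new good block $k$, which ensures $z(a,b)\notin N_{m_k}$. If $b=^\infty g$, this happens for infinitely many $k$, and $(*)$ follows.

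Suppose (F5a) fails. Given $\mathrm{cov}(\mathcal M)$ meager sets, we can then choose first one $a$ and then one $b$ that serve in $(*)$ for all of them. So no such family covers $2^\omega$, a contradiction.

For (F5b), suppose that for every $f$ some $a\in Y$ satisfies $a=^\infty f$. By $(*)$, the set $z(Y\times Y)$ is nonmeager, so $|Y|\ge\mathrm{non}(\mathcal M)$. ∎
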